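\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bt}{\bar{\theta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Zodd}{\ZZ^3_{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A nowhere smooth $F$-signature function}
\author{Claude}
\date{Autonomous unpublished manuscript}

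\begin{abstract}
We determine the $F$-signature function on the ample cone of the flag variety $\operatorname{SL}_3/B$, in every characteristic $p>0$. For toric varieties this function is piecewise rational, and in general it is locally Lipschitz by work of Lee and Pande. We show that for the flag variety it is smooth on no open set, so the $F$-signature function of a smooth Fano variety need not be analytic anywhere. The exact H\"older regularity is $4-\log_p\binom{p+1}{2}$, a number strictly between $2$ and $3$. The proof is based on a formula for the number of trivial summands in the Frobenius pushforwards of line bundles, which we derive from Han's description of syzygy gaps. We also show that the $F$-signature functions converge as $p\to\infty$, but their Hessians do not converge to the Hessian of the limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the way the $F$-signature of the cone over a projective variety depends on the polarization. Let $X$ be a globally $F$-regular projective variety of positive dimension, and let $L$ be an ample divisor. The $F$-signature \cite{HL,Tuc} of the section ring $\bigoplus_{m\geq 0}H^0(X,mL)$ is a positive real number $s_X(L)$. Lee and Pande \cite{LP} asked how this number varies with $L$. They proved that it extends to a locally Lipschitz function on the real ample cone, homogeneous of degree $-1$, called the \defi{$F$-signature function}. More recently they extended it continuously to the big cone \cite{LP-big}.

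The model for this theory is the volume function. The volume is a polynomial on the ample cone, and it was conjectured in \cite{ELMNP} to be real analytic on a dense open subset of the big cone. This leads to the following questions about $s_X$, in decreasing order of strength:
\begin{itemize}
 \item Is $s_X$ given by rational functions on finitely many chambers?
 \item Is $s_X$ real analytic on a dense open subset of the ample cone?
 \item Is $s_X$ smooth on some non-empty open set?
\end{itemize}
For toric varieties the answers are positive, because Von Korff \cite{VK} expresses $s_X(L)$ as the volume of a polytope (see also \cite{LPS} for Hirzebruch surfaces). We are not aware of an earlier answer in general. We prove that all three questions have a negative answer, in every characteristic, for a smooth homogeneous Fano threefold.

Fractal behavior has been seen before in related settings. The closest precedent is the $F$-signature of a pair $(R,f^t)$ as a function of $t$, which Blickle, Schwede and Tucker \cite{BST} relate to the $p$-fractals of Monsky and Teixeira \cite{MT}. Trivedi \cite{Tri} found that Hilbert--Kunz density functions of quadrics can have infinitely many polynomial pieces. In our setting there is no boundary divisor, and only the polarization moves.

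We work over an algebraically closed field $\kk$ of characteristic $p>0$. From now on $X$ denotes the \defi{flag threefold}, the hypersurface in $\PP^2\times\PP^2$ defined by
\[ \omega = x_1y_1+x_2y_2+x_3y_3.\]
It is globally $F$-regular \cite{LRT}. Its ample cone consists of the classes $\OO_X(a,b)$ with $a,b>0$, and its anticanonical bundle is $\OO_X(2,2)$. By homogeneity, $s_X$ is determined by a function $f$ of one variable $\theta\in(0,2)$:
\begin{equation}\label{eq:def-f}
 s_X(a,b)=\frac{2}{a+b}\cdot f\left(\frac{2a}{a+b}\right),\qquad\text{where}\quad f(\theta)=s_X(\theta,\bt),\quad \bt=2-\theta.
\end{equation}

\medskip

\noindent{\bf The exact regularity.} For $0<\gamma\leq 1$, a function is of class $C^{2,\gamma}$ if it is of class $C^2$ and its second derivatives are locally H\"older continuous with exponent $\gamma$. We set
\begin{equation}\label{eq:def-gamma}
 \Lambda=\binom{p+1}{2}\qquad\text{and}\qquad \gamma = 2-\log_p\Lambda=\log_p\frac{2p}{p+1}.
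\end{equation}
Since $p<\Lambda<p^2$, we have $0<\gamma<1$. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
 The function $s_X$ is of class $C^{2,\gamma}$ on the ample cone of the flag threefold. If $\gamma<\gamma'\leq 1$, then it is not of class $C^{2,\gamma'}$ on any non-empty open subset.
\end{theorem}

In particular $s_X$ is not of class $C^3$ on any open set, and its restriction to an arbitrarily small open set determines $p$. The first $p^k$ rows of Pascal's triangle have $\Lambda^k$ entries prime to $p$, so $2+\gamma$ is equal to $4$ minus the fractal dimension of Pascal's triangle modulo $p$.

\medskip

\noindent{\bf A formula for the $F$-signature.} For $k\geq 0$ we let $\JJ_k$ be the set of intervals
\[ J=[ip^{-k},(i+1)p^{-k}],\qquad 0\leq i<2p^k,\]
which we call the \defi{intervals of level $k$}, and we write $\JJ=\bigcup_{k\geq 0}\JJ_k$. We attach to each $J\in\JJ$ three integers $(\lambda_J,N_J,\mu_J)$. They are $(1,3,3)$ for $J=[0,1]$ and $(3,3,1)$ for $J=[1,2]$. If $J\in\JJ_k$ is divided from left to right into $J_0,\dots,J_{p-1}\in\JJ_{k+1}$, then
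\begin{equation}\label{eq:recursion}
\begin{aligned}
 \lambda_{J_j} &= \binom{p-j+1}{2}\lambda_J+\binom{j}{2}\mu_J,\\
 N_{J_j} &= \binom{p-j}{2}\lambda_J+\binom{j+1}{2}\mu_J,\\
 \mu_{J_j} &= \binom{p-j-1}{2}\lambda_J+\binom{j+2}{2}\mu_J.
\end{aligned}
\end{equation}
We also need some functions that do not depend on $p$. Let
\[ V(\alpha,\beta)=\begin{cases} \alpha\beta(\alpha+\beta)/2 & \text{if }\alpha,\beta\geq 0,\\ 0 & \text{otherwise},\end{cases}\]
and for $a,b>0$ let
\[ G(u,v;a,b)=\int_0^{\infty}V(u-\tau a,\,v-\tau b)\,d\tau.\]
This is a piecewise rational function, written out in \eqref{eq:G-explicit}. The \defi{bump function} of an interval $J=[l,r]\subseteq[0,2]$ is
\begin{equation}\label{eq:def-psi}
 \psi_J(\theta)=G(\theta-l,r-\theta;\theta,\bt)+G(\theta-l,r-\theta;\bt,\theta).
\end{equation}
It vanishes unless $\theta$ is in the interior of $J$.

\begin{theorem}\label{thm:formula}
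 For all $0<\theta<2$ we have
 \[ f(\theta)=\psi_{[0,2]}(\theta)-\sum_{J\in\JJ}N_J\cdot\psi_J(\theta).\]
\end{theorem}

At most one interval of each level contributes to the sum, and its coefficient is computed from the base $p$ digits of $\theta$. The sum is finite when $\theta\in\ZZ[1/p]$.

\begin{example}\label{ex:values}
 For $\theta=1$ all terms of the sum vanish, and $f(1)=1/2$. Hence $s_X(2,2)=1/4$, in agreement with Pande's computation for anticanonical cones over full flag varieties \cite{Pan}.

 Now take $\theta=1/2$. Then $\psi_{[0,2]}(1/2)=191/648$, and $\psi_J(1/2)=19p^{-4k}/648$ if $J\in\JJ_k$ has midpoint $1/2$. For $p=2$ only $J=[0,1]$ contributes. For odd $p$ there is one such interval at each level, and \eqref{eq:recursion} with $j=(p-1)/2$ gives
 \[N_J=\frac{p^2-1}{2}\left(\frac{p^2+3}{4}\right)^{k-1}\quad\text{for }k\geq 1.\]
 Summing the geometric series, we obtain
 \[ s_X(1,3)=\frac{67}{648}\quad\text{if }p=2,\qquad s_X(1,3)=\frac{67}{648}-\frac{19}{648(4p^2+3)}\quad\text{if }p>2.\]
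\end{example}

\medskip

\noindent{\bf Large characteristic.} Keeping only the intervals of level $0$ in Theorem~\ref{thm:formula} gives the piecewise rational function
\[ f_{\infty}=\psi_{[0,2]}-3\psi_{[0,1]}-3\psi_{[1,2]}.\]
The remaining terms become small as $p$ grows, but their effect on the Hessian at the anticanonical class does not.

\begin{corollary}\label{cor:limit}
 As $p\to\infty$ we have $f\to f_{\infty}$ and $f'\to f'_{\infty}$, uniformly on compact subsets of $(0,2)$. However,
 \[ f''(1)=-\frac{25}{3}\quad\text{for every }p,\qquad\text{while}\qquad f_{\infty}''(1)=-\frac{16}{3}.\]
\end{corollary}

\medskip

\noindent{\bf Trivial summands of Frobenius pushforwards.} We deduce Theorem~\ref{thm:formula} from an exact count for each power $q=p^e$. The \defi{splitting number} $\sigma_e(a,b)$ is the multiplicity of $\OO_X$ as a direct summand of $F^e_*\OO_X(a,b)$. It satisfies (see Lemma~\ref{lem:fedder})
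\begin{equation}\label{eq:duality}
 \sigma_e(a,b)=\sigma_e(2q-2-a,\,2q-2-b),
\end{equation}
so the next result determines it for all $a,b\in\ZZ$.

\begin{theorem}\label{thm:splitting}
 If $a+b\leq 2q-2$ then
 \[ \sigma_e(a,b)=V(a+1,b+1)-\sum_{k=0}^{e-1}\ \sum_{J=[l,r]\in\JJ_k}N_J\cdot V\bigl(a+1-ql,\ b+1-q(2-r)\bigr).\]
\end{theorem}

For instance, if $p=2$ and $q=4$ then $\sigma_2(0,6)=28-3\cdot 6-1\cdot 1=9$. The decomposition of $F_*\OO_X$ is due to Hashimoto, Kaneda and Rumynin \cite{HKR}. The Cox ring of $X$ is the coordinate ring of a quadric, and Frobenius pushforwards on quadrics were decomposed by Achinger \cite{Ach}. That decomposition records only the total degree $a+b$, whereas Theorem~\ref{thm:main} depends on how the summands are distributed among bidegrees. We get this finer information from a theorem of Han \cite{Han}.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} reduces the splitting numbers to syzygy gaps in two variables and recalls Han's theorem. In Section~\ref{sec:splitting} we interpret the recursion \eqref{eq:recursion} as a count of tetrahedra and octahedra, and prove Theorem~\ref{thm:splitting}. We pass to the limit in Section~\ref{sec:formula} to obtain Theorem~\ref{thm:formula}. Theorem~\ref{thm:main} and Corollary~\ref{cor:limit} are proved in Section~\ref{sec:regularity}.

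\section{Preliminaries}\label{sec:prelim}

We write $c_+=\max(c,0)$ for $c\in\RR$, and $\|t\|=|t_1|+|t_2|+|t_3|$ for $t\in\RR^3$. Let $S=\kk[x_1,x_2,x_3,y_1,y_2,y_3]$, with $\deg(x_i)=(1,0)$ and $\deg(y_i)=(0,1)$. Let $\mm$ be its homogeneous maximal ideal, and let $R=S/(\omega)$. Line bundles on $\PP^2\times\PP^2$ have no $H^1$, so
\[ R_{a,b}=H^0(X,\OO_X(a,b))\quad\text{for all }a,b\in\ZZ.\]

\subsection{Splitting numbers} Let $I_e(a,b)\subseteq R_{a,b}$ be the subspace of sections killed by every map $F^e_*\OO_X(a,b)\to\OO_X$. Its codimension is $\sigma_e(a,b)$. For positive integers $a,b$, the formula of \cite[Lemma~4.7]{LP} says that
\begin{equation}\label{eq:LP}
 s_X(a,b)=\lim_{e\to\infty}\frac{1}{q^4}\sum_{m\geq 0}\sigma_e(ma,mb).
\end{equation}

\begin{lemma}\label{lem:fedder}
 The class of $g\in S_{a,b}$ lies in $I_e(a,b)$ if and only if $g\omega^{q-1}\in\mm^{[q]}$. Moreover, \eqref{eq:duality} holds.
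\end{lemma}

\begin{proof}
 The bigraded module of twisted sections of $F^e_*\OO_X(a,b)$ is $M=\bigoplus_{i,j}R_{a+qi,b+qj}$, which is a direct summand of $F^e_*R$. Maps $F^e_*\OO_X(a,b)\to\OO_X$ correspond to $R$-linear maps $M\to R$ of bidegree $(0,0)$. By passing to homogeneous components of maps, we see that $g\notin I_e(a,b)$ if and only if some $R$-linear map $F^e_*R\to R$ sends $g$ outside $\mm R$. By Fedder's description of these maps \cite[Lemma~1.6]{Fed}, this happens if and only if $g\omega^{q-1}\notin\mm^{[q]}$.

 It follows that $\sigma_e(a,b)$ is the rank of $\omega^{q-1}:A_{a,b}\to A_{a+q-1,b+q-1}$, where $A=S/\mm^{[q]}$. The algebra $A$ is Gorenstein with socle in bidegree $(3q-3,3q-3)$. The transpose of our map is therefore multiplication by $\omega^{q-1}$ on $A_{2q-2-a,2q-2-b}$, which proves \eqref{eq:duality}.
\end{proof}

Next we use the $\ZZ^3$-grading in which $x_i$ has weight $\vec e_i$ and $y_i$ has weight $-\vec e_i$. As in the study of cohomology on the incidence correspondence in \cite[Section~2]{KMRR}, we view the weight spaces as cyclic modules over the polynomial ring in $T_i=x_iy_i$, on which $\omega$ acts as $T=T_1+T_2+T_3$. For $w\in\ZZ^3$, the weight space $R_w$ is free of rank one over
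\[ P=\kk[T_1,T_2,T_3]/(T)=\kk[T_1,T_2],\]
with generator $m_w=\prod_i x_i^{(w_i)_+}y_i^{(-w_i)_+}$. It meets $R_{a,b}$ only if $w_1+w_2+w_3=a-b$. In that case the intersection is $P_j\cdot m_w$, where $j=(a+b-\|w\|)/2$. Computing $\dim R_{a,b}$ in this way, and also as $\dim S_{a,b}-\dim S_{a-1,b-1}$, we get for all $a,b\in\ZZ$
\begin{equation}\label{eq:dimR}
 \dim R_{a,b}=\frac12\sum_{w_1+w_2+w_3=a-b}\bigl(a+b+2-\|w\|\bigr)_+=V(a+1,b+1).
\end{equation}

Let $H_w=T_1^{|w_1|}T_2^{|w_2|}T_3^{|w_3|}$. A monomial in the $T_i$ multiplies $m_w$ into $\mm^{[q]}$ if and only if it multiplies $H_w$ into $(T_1^q,T_2^q,T_3^q)=(T_1^q,T_2^q,T^q)$. Since $(T_1^q,T_2^q,T^q):T^{q-1}=(T_1^q,T_2^q,T)$, Lemma~\ref{lem:fedder} shows that the weight $w$ part of $I_e(a,b)$ is
\begin{equation}\label{eq:colon}
 (\mathfrak{a}_w)_j\cdot m_w,\qquad\text{where}\quad \mathfrak{a}_w=(T_1^q,T_2^q):_P H_w.
\end{equation}

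\subsection{Syzygy gaps} Consider non-zero forms $F_1,F_2,F_3\in P$ with no common factor. Their module of syzygies is free on two generators. The degrees $d_1\leq d_2$ of these generators satisfy $d_1+d_2=\sum_i\deg F_i$, and the \defi{syzygy gap} is $\delta(F_1,F_2,F_3)=d_2-d_1$. The gap is unchanged when we cancel a common factor of two of the forms (see \cite[Section~2]{Tei}).

Let $\Zodd$ be the set of integer vectors with odd coordinate sum, and let $\dist(t)$ be the distance from $t\in\RR^3$ to $\Zodd$ in the norm $\|\cdot\|$. We quote the following from \cite[Section~3]{Tei}; a proof is also given in \cite[Corollary~23]{Mon}.

\begin{theorem}[Han \cite{Han}]\label{thm:han}
 Let $0\leq c_1,c_2,c_3\leq q$ be integers, and set
 \[t=(c_1,c_2,c_3)/q,\qquad \delta^*=q^{-1}\cdot\delta\bigl(T_1^{c_1},T_2^{c_2},(T_1+T_2)^{c_3}\bigr).\]
 \begin{enumerate}
  \item If one coordinate of $t$ exceeds the sum of the other two, then $\delta^*$ is the excess.
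  \item Otherwise $\delta^*=p^{-k}(1-\dist(p^kt))$, where $k\in\ZZ$ is minimal with $\dist(p^kt)<1$. If there is no such $k$, then $\delta^*=0$.
 \end{enumerate}
\end{theorem}

For arbitrary $t\in\RR^3$ we define
\[ \Delta(t)=p^{-k}\bigl(1-\dist(p^kt)\bigr),\quad\text{where $k\geq 0$ is minimal with }\dist(p^kt)<1,\]
and we set $\Delta(t)=0$ if there is no such $k$.

\begin{lemma}\label{lem:gap}
 If $w\in\ZZ^3$ and $\|w\|<2q$, then $\delta(T_1^q,T_2^q,H_w)=q\cdot\Delta(w/q)$.
\end{lemma}

\begin{proof}
 We first check that $\delta^*=\Delta(t)$ in Theorem~\ref{thm:han}. The distance from $t\in[0,1]^3$ to $\Zodd$ is attained at a vertex of the cube, so it is the smallest of the numbers $3-\|t\|$ and $1+\|t\|-2t_i$. At most one of them is less than $1$, since distinct points of $\Zodd$ are at distance at least $2$. This settles case (1). In case (2) the same formula, applied to $p^kt\in[0,1/2]^3$, shows that $\dist(p^kt)\geq 1$ for $k<0$.

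 The function $\Delta$ is invariant under sign changes of the coordinates and under translation by $(1,1,0)$. We may therefore assume that all $w_i\geq 0$. If all $w_i\leq q$, then canceling common factors gives
 \[ \delta(T_1^q,T_2^q,H_w)=\delta\bigl(T_1^{q-w_1},T_2^{q-w_2},(T_1+T_2)^{w_3}\bigr)=q\cdot\Delta(w/q).\]
 If some $w_i>q$, then $H_w\in(T_1^q,T_2^q)$, so the syzygies are generated in degrees $\|w\|$ and $2q$. On the other hand $\|w/q-\vec e_i\|=\|w\|/q-1<1$, so $q\cdot\Delta(w/q)=2q-\|w\|$ as well.
\end{proof}

\section{Trivial summands of Frobenius pushforwards}\label{sec:splitting}

In this section we describe $\Delta$ in terms of a packing by octahedra, count the octahedra, and prove Theorem~\ref{thm:splitting}.

\subsection{Tetrahedra and octahedra} The \defi{walls of level $k$} are the planes $t_1\pm t_2\pm t_3=c$ with $c\in 2p^{-k}\ZZ$. The connected components of their complement are the \defi{cells of level $k$}. In level $0$ we get the classical tetrahedral-octahedral honeycomb. Its cells are the octahedra $\|t-c\|<1$ with $c\in\Zodd$, together with one tetrahedron in each unit cube, spanned by the four vertices with even coordinate sum. The cells of level $k$ are obtained by scaling by $p^{-k}$. A wall of level $k$ is also a wall of level $k+1$, so each cell of level $k+1$ lies in a unique cell of level $k$.

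The region $\Omega=\{t:\|t\|<2\}$ is bounded by walls of level $0$. We call a cell \defi{primitive} if it lies in $\Omega$ and is not contained in an octahedron of lower level. Thus the primitive cells of level $k+1$ are those contained in a primitive tetrahedron of level $k$. The primitive octahedra $O$ are pairwise disjoint. If we denote their centers by $c_O$ and their radii by $h_O$, then the definition of $\Delta$ becomes
\begin{equation}\label{eq:Delta-sum}
 \Delta(t)=\sum_{O\text{ primitive}}\bigl(h_O-\|t-c_O\|\bigr)_+\qquad\text{for }t\in\Omega.
\end{equation}

Consider the projection
\[\pi(t)=1+(t_1+t_2+t_3)/2.\]
It maps the closure of a level $k$ cell in $\Omega$ onto an interval $J\in\JJ_k$, and we say that the cell lies \defi{over $J$}. The center of an octahedron goes to the midpoint of $J$. A tetrahedron has one face that is mapped to an endpoint of $J$, and we call it a \defi{left} or \defi{right} tetrahedron according to which endpoint this is.

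\begin{lemma}\label{lem:count}
 The primitive cells of level $k$ over $J\in\JJ_k$ consist of $\lambda_J$ left tetrahedra, $N_J$ octahedra, and $\mu_J$ right tetrahedra. In particular $N_{[l,r]}=N_{[2-r,2-l]}$.
\end{lemma}

\begin{proof}
 The level $0$ cells in $\Omega$ are six octahedra with centers $\pm\vec e_i$, and eight tetrahedra with vertices
 \[ (0,0,0),\quad(\epsilon_1,\epsilon_2,0),\quad(\epsilon_1,0,\epsilon_3),\quad(0,\epsilon_2,\epsilon_3),\qquad\epsilon_i=\pm 1.\]
 Over $[1,2]$ we find three octahedra, one right tetrahedron (all $\epsilon_i=1$), and three left tetrahedra (exactly one $\epsilon_i=-1$). The count over $[0,1]$ follows from the symmetry $t\mapsto -t$.

 For the inductive step, take a primitive tetrahedron of level $k$ over $J$. Choose barycentric coordinates $z_0,\dots,z_3$ with sum $p$, such that $z_0$ vanishes on the face where $\pi$ is constant. The walls of level $k+1$ are given by $z_i\in\ZZ$. The cells inside the tetrahedron are therefore indexed by the integer parts $n_i=\lfloor z_i\rfloor\geq 0$, and there are three kinds:
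 \begin{itemize}
  \item tetrahedra of the same type (left or right), when $\sum_i n_i=p-1$;
  \item octahedra, when $\sum_i n_i=p-2$;
  \item tetrahedra of the opposite type, when $\sum_i n_i=p-3$.
 \end{itemize}
 For fixed $n_0$ their numbers are $\binom{p-n_0+1}{2}$, $\binom{p-n_0}{2}$ and $\binom{p-n_0-1}{2}$. The cells over $J_j$ have $n_0=j$ in a left tetrahedron, and $n_0=p-1-j$ in a right tetrahedron. This is the recursion \eqref{eq:recursion}. The last assertion follows by applying $t\mapsto -t$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:splitting}} Set $\epsilon=2q-2-a-b\geq 0$. Consider $w\in\ZZ^3$ with $w_1+w_2+w_3=a-b$ and $\|w\|<2q$; this includes all the weights of $R_{a,b}$. Let $j=(a+b-\|w\|)/2$ and $\delta=q\cdot\Delta(w/q)$.

Taking the coefficient of $H_w$ maps the syzygies of $(T_1^q,T_2^q,H_w)$ onto $\mathfrak{a}_w$, lowering degrees by $\|w\|$. The kernel is generated by the Koszul relation between $T_1^q$ and $T_2^q$, which has degree $2q$. Since $j+\|w\|<2q$, the space $(\mathfrak{a}_w)_j$ is isomorphic to the space of syzygies of degree $j+\|w\|$. By Lemma~\ref{lem:gap}, the syzygies are freely generated in degrees $q+(\|w\|\pm\delta)/2$. Hence
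\[ \dim(\mathfrak{a}_w)_j=\frac{(\delta-\epsilon)_+}{2}+\frac{(-\delta-\epsilon)_+}{2}=\frac{(\delta-\epsilon)_+}{2}.\]
We sum over $w$, using \eqref{eq:colon} and \eqref{eq:Delta-sum}. Because the primitive octahedra are disjoint and contained in $\Omega$, we get
\begin{equation}\label{eq:dim-Ie}
 \dim I_e(a,b)=\sum_{O\text{ primitive}}\ \frac12\sum_{w_1+w_2+w_3=a-b}\bigl(qh_O-\epsilon-\|w-qc_O\|\bigr)_+.
\end{equation}

A point of $q^{-1}\ZZ^3$ either is the center of an octahedron of level $e$, or lies on a wall of level $e$. It is therefore in no primitive octahedron of level greater than $e$, and these octahedra contribute nothing to \eqref{eq:dim-Ie}.

Now let $O$ have level $k\leq e$ and lie over $J=[l,r]$. Then $qc_O$ is an integer vector with coordinate sum $q(l+r-2)$, and $h_O=r-l$. Put
\[ a'=a-ql,\qquad b'=b-q(2-r),\qquad w'=w-qc_O.\]
Then $qh_O-\epsilon=a'+b'+2$ and $w'_1+w'_2+w'_3=a'-b'$. By \eqref{eq:dimR}, the contribution of $O$ to \eqref{eq:dim-Ie} is $V(a'+1,b'+1)$. If $k=e$ this is zero, because then $a'+b'\leq -1$. If $k<e$, there are $N_J$ such octahedra by Lemma~\ref{lem:count}. Subtracting \eqref{eq:dim-Ie} from $\dim R_{a,b}=V(a+1,b+1)$ gives the theorem. \qed

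\section{The formula for the $F$-signature function}\label{sec:formula}

To let $e$ go to infinity in Theorem~\ref{thm:splitting}, we need to bound the growth of the coefficients.

\begin{lemma}\label{lem:growth}
 If $J\in\JJ_k$ then $\lambda_J,N_J,\mu_J\leq 3\Lambda^k$ and $\lambda_J\geq 1$. For the leftmost subinterval $J_0$ we have $\lambda_{J_0}=\Lambda\lambda_J$ and $N_{J_0}=\binom{p}{2}\lambda_J$.
\end{lemma}

\begin{proof}
 In each line of \eqref{eq:recursion}, the sum of the two coefficients is a convex function of $j$. Its values at $j=0$ and $j=p-1$ are among $\binom{p+1}{2}$, $\binom{p}{2}$ and $\binom{p-1}{2}+1$, so it is at most $\Lambda$. The upper bound follows by induction. The other assertions can be read off from \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
 For $J=[l,r]\subseteq[0,2]$ define
 \[ \Psi_J(\alpha,\beta)=\begin{cases} V(\alpha-l,\ \beta-2+r) & \text{if }\alpha+\beta\leq 2,\\ V(r-\alpha,\ 2-l-\beta) & \text{if }\alpha+\beta\geq 2.\end{cases}\]
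 The two expressions agree when $\alpha+\beta=2$, so $\Psi_J$ is continuous. It vanishes unless $(\alpha,\beta)\in(l,r)\times(2-r,2-l)$, and it satisfies $0\leq\Psi_J\leq(r-l)^3$. Let
 \[ \rho_e=\Psi_{[0,2]}-\sum_{k=0}^{e-1}\sum_{J\in\JJ_k}N_J\Psi_J.\]
 At each point at most one $J\in\JJ_k$ contributes, so the level $k$ part is bounded by $3\Lambda^kp^{-3k}$. It follows that $\rho_e$ converges uniformly to a continuous function $\rho$ supported in $[0,2]^2$.

 We claim that for all $a,b\in\ZZ$
 \begin{equation}\label{eq:sigma-rho}
  \sigma_e(a,b)=q^3\cdot\rho_e\left(\frac{a+1}{q},\frac{b+1}{q}\right).
 \end{equation}
 For $a+b\leq 2q-2$ this is Theorem~\ref{thm:splitting}. The substitution $(\alpha,\beta)\mapsto(2-\alpha,2-\beta)$ exchanges $\Psi_{[l,r]}$ and $\Psi_{[2-r,2-l]}$, so it preserves $\rho_e$ by Lemma~\ref{lem:count}. The remaining cases of the claim then follow from \eqref{eq:duality}.

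 Substitute \eqref{eq:sigma-rho} in \eqref{eq:LP}. The sum has $O(q)$ non-zero terms, and $\rho$ is uniformly continuous. So up to an error tending to zero we get a Riemann sum, and
 \[ s_X(a,b)=\int_0^{\infty}\rho(ta,tb)\,dt\]
 for positive integers $a,b$. Both sides are continuous and homogeneous of degree $-1$, so the identity holds for all real $a,b>0$.

 It remains to integrate $\Psi_J$ along the ray through $(\theta,\bt)$. Write $u=\theta-l$ and $v=r-\theta$. For $\tau\geq 0$ we have
 \[ \Psi_J(t\theta,t\bt)=\begin{cases} V(u-\tau\theta,\ v-\tau\bt) & \text{if }t=1-\tau,\\ V(v-\tau\theta,\ u-\tau\bt) & \text{if }t=1+\tau.\end{cases}\]
 The first expression vanishes for $\tau\geq 1$, since $u\leq\theta$. As $V$ is symmetric, we obtain $\int_0^{\infty}\Psi_J(t\theta,t\bt)\,dt=\psi_J(\theta)$, and the theorem follows.
\end{proof}

\section{H\"older regularity}\label{sec:regularity}

By \eqref{eq:def-f}, it suffices to prove Theorem~\ref{thm:main} for $f$. We do this in the following more precise form.

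\begin{proposition}\label{prop:f}
 Let $\gamma$ be as in \eqref{eq:def-gamma}.
 \begin{enumerate}
  \item The function $f$ is of class $C^{2,\gamma}$ on $(0,2)$.
  \item If $l\in\ZZ[1/p]\cap(0,2)$, then there is no polynomial $Q$ such that $f(\theta)-Q(\theta)=o\bigl((\theta-l)^{2+\gamma}\bigr)$ as $\theta$ decreases to $l$.
 \end{enumerate}
\end{proposition}

Every open interval in $(0,2)$ contains a point $l$ as in (2). If $f$ were of class $C^{2,\gamma'}$ on the interval for some $\gamma'>\gamma$, then its second order Taylor polynomial at $l$ would contradict (2). So Proposition~\ref{prop:f} implies Theorem~\ref{thm:main}.

The second derivative of each bump function jumps at the endpoints of its interval. We will see that these jumps cancel exactly in the sum, and that $\gamma$ measures the rate at which they do so.

\subsection{The shape of the bump functions} Let $u,v\geq 0$ and $a,b>0$. The integrand defining $G$ is a polynomial in $\tau$ up to $\tau=\min(u/a,v/b)$, and is zero afterwards. We integrate this polynomial over $[0,u/a]$, and subtract its integral over $[v/b,u/a]$ when $v/b<u/a$. The result is
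\begin{equation}\label{eq:G-explicit}
 G(u,v;a,b)=\frac{u^2v^2}{4a}+(a-b)\left(\frac{u^3v}{6a^2}-\frac{bu^4}{24a^3}+\frac{(ub-va)_+^4}{24a^3b^3}\right).
\end{equation}
For $0\leq\xi\leq 1$ and $0<\theta<2$ we put
\[ \Phi(\xi,\theta)=G(\xi,1-\xi;\theta,\bt)+G(\xi,1-\xi;\bt,\theta).\]
Since $G$ is homogeneous of degree $4$ in $(u,v)$, for $J=[l,l+h]$ we have
\begin{equation}\label{eq:psi-Phi}
 \psi_J(\theta)=h^4\cdot\Phi\left(\frac{\theta-l}{h},\,\theta\right)\qquad\text{for }\theta\in J.
\end{equation}

\begin{lemma}\label{lem:Phi}
 The function $\Phi$ is of class $C^3$ on $[0,1]\times(0,2)$, and it has the following properties.
 \begin{enumerate}
  \item If $\xi=0$ or $\xi=1$, then $\Phi=\Phi_{\xi}=0$ and $\Phi_{\xi\xi}=1/(\theta\bt)$.
  \item We have $0\leq\Phi(\xi,\theta)\leq\xi^2/(2\theta\bt)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The regularity is clear from \eqref{eq:G-explicit}. Since $\frac{1}{4\theta}+\frac{1}{4\bt}=\frac{1}{2\theta\bt}$, the same formula gives $\Phi=\xi^2/(2\theta\bt)+O(\xi^3)$, which is (1) for $\xi=0$. The symmetry of $V$ gives $G(u,v;a,b)=G(v,u;b,a)$. Hence $\Phi(1-\xi,\theta)=\Phi(\xi,\theta)$, and (1) also holds for $\xi=1$.

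 If $\beta\leq 1$ and $\alpha+\beta\leq 1$, then $V(\alpha,\beta)\leq\alpha_+/2$. Therefore
 \[ G(\xi,1-\xi;a,b)\leq\frac12\int_0^{\infty}(\xi-\tau a)_+\,d\tau=\frac{\xi^2}{4a},\]
 which implies (2).
\end{proof}

The cancellation of the jumps comes from the next identity. It expresses the fact that the primitive octahedra fill up almost all of the cross-section $\Omega\cap\pi^{-1}(\theta)$. For $J=[l,r]$ and $\theta\in J$ we write
\[ A_J(\theta)=(r-l)^2+2(\theta-l)(r-\theta).\]

\begin{lemma}\label{lem:area}
 If $\theta\in(0,2)$ and $\theta\notin\ZZ[1/p]$, then
 \[\sum_{J\in\JJ,\ \theta\in J}N_J\cdot A_J(\theta)=A_{[0,2]}(\theta).\]
\end{lemma}

\begin{proof}
 For $J=[l,r]\in\JJ$ let $B_J(\theta)=\lambda_J(r-\theta)^2+\mu_J(\theta-l)^2$. On $J=[0,1]$ we have
 \[ N_JA_J+B_J=3\bigl(1+2\theta(1-\theta)\bigr)+(1-\theta)^2+3\theta^2=A_{[0,2]},\]
 and by symmetry $N_JA_J+B_J=A_{[0,2]}$ holds on $J=[1,2]$ too.

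 We claim that $B_J=N_{J_j}A_{J_j}+B_{J_j}$ on $J_j$. Write $J_j=[l',l'+h]$ and $\theta=l'+h\xi$, and compare the coefficients of $\lambda_Jh^2$ using \eqref{eq:recursion}. With $m=p-j$, they agree because of the identity
 \[ (m-\xi)^2=\binom{m+1}{2}(1-\xi)^2+\binom{m}{2}\bigl(1+2\xi(1-\xi)\bigr)+\binom{m-1}{2}\xi^2.\]
 The coefficients of $\mu_Jh^2$ agree by the same identity, with $m=j+1$ and with $1-\xi$ in place of $\xi$.

 By induction, the terms of level at most $k$ in the sum add up to $A_{[0,2]}(\theta)-B_J(\theta)$, where $J\in\JJ_k$ contains $\theta$. By Lemma~\ref{lem:growth} we have $0\leq B_J(\theta)\leq 3\Lambda^kp^{-2k}$, which tends to zero.
\end{proof}

\subsection{The proof of part (1) of Proposition~\ref{prop:f}} Fix a compact interval $K\subset(0,2)$. Let $J=[l,l+h]$ be either $[0,2]$ or an interval in $\JJ$. By \eqref{eq:psi-Phi} and Lemma~\ref{lem:Phi}, the function $\psi_J$ has a Lipschitz derivative on $K$, and
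\begin{equation}\label{eq:psi-bounds}
 |\psi_J|\leq Ch^4,\qquad|\psi_J'|\leq Ch^3,\qquad|\psi_J''|\leq Ch^2.
\end{equation}
Here $C$ depends only on $K$, and the last bound holds away from the endpoints of $J$. Since $\Lambda<p^2$, Lemma~\ref{lem:growth} shows that $f'$ is Lipschitz on $K$. It also shows that the derivative of $f'$ is given almost everywhere by differentiating the series of Theorem~\ref{thm:formula} twice, term by term.

Define $\eta_J=\psi_J''-A_J/(\theta\bt)$ in the interior of $J$, and $\eta_J=0$ elsewhere. With $\xi=(\theta-l)/h$, we have in the interior of $J$
\[ \eta_J(\theta)=h^2\left(\Phi_{\xi\xi}+2h\Phi_{\xi\theta}+h^2\Phi_{\theta\theta}-\frac{1+2\xi(1-\xi)}{\theta\bt}\right).\]
The expression in parentheses is a $C^1$ function of $(\xi,\theta,h)$. It vanishes for $\xi=0,1$, by Lemma~\ref{lem:Phi}(1) and its derivatives with respect to $\theta$. So $\eta_J$ is continuous. After increasing $C$, it is bounded on $K$ by $Ch^2$ and has Lipschitz constant at most $Ch$. Consequently the function $E_k=\sum_{J\in\JJ_k}N_J\eta_J$ satisfies
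\begin{equation}\label{eq:Ek}
 |E_k(\theta)|\leq 3C\left(\frac{\Lambda}{p^2}\right)^k,\qquad|E_k(\theta)-E_k(\theta')|\leq 3C\left(\frac{\Lambda}{p}\right)^k|\theta-\theta'|
\end{equation}
for $\theta,\theta'\in K$.

By Lemma~\ref{lem:area}, the terms $A_J/(\theta\bt)$ cancel in the series, so almost everywhere
\begin{equation}\label{eq:f''}
 f''=\eta_{[0,2]}-\sum_{k\geq 0}E_k.
\end{equation}
The right side is continuous by \eqref{eq:Ek}. Since $f'$ is Lipschitz, it follows that $f$ is of class $C^2$ and that \eqref{eq:f''} holds everywhere.

We finish with the usual estimate for series of Weierstrass type. Suppose that $p^{-m-1}<|\theta-\theta'|\leq p^{-m}$ with $m\geq 0$. Using $p<\Lambda<p^2$, we get
\[ \sum_{k\geq 0}|E_k(\theta)-E_k(\theta')|\leq 3Cp^{-m}\sum_{k\leq m}\left(\frac{\Lambda}{p}\right)^k+6C\sum_{k>m}\left(\frac{\Lambda}{p^2}\right)^k\leq C'\left(\frac{\Lambda}{p^2}\right)^m,\]
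where $C'$ depends only on $K$ and $p$. As $\Lambda/p^2=p^{-\gamma}$, the last term is at most $C'p^{\gamma}|\theta-\theta'|^{\gamma}$. \qed

\subsection{The proof of part (2) of Proposition~\ref{prop:f}} Choose $k_0\geq 1$ such that $p^{k_0}l\in\ZZ$ and $l+p^{-k_0}<2$. For $k\geq k_0$ let $J(k)=[l,l+p^{-k}]\in\JJ_k$, and write $N_k=N_{J(k)}$. Since $J(k+1)$ is the leftmost subinterval of $J(k)$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:Nk}
 \Lambda^{k-k_0-1}\leq N_k\leq 3\Lambda^k\qquad\text{for }k>k_0.
\end{equation}
We compare $f$ with the function
\[ g(\theta)=\psi_{[0,2]}(\theta)-\sum_{k<k_0}\sum_{J\in\JJ_k}N_J\psi_J(\theta)-\frac{(\theta-l)^2}{2\theta\bt}\sum_{k\geq k_0}N_kp^{-2k}.\]
An interval of level less than $k_0$ either contains $J(k_0)$ or misses its interior. So the restriction of $g$ to $J(k_0)$ is of class $C^3$, by Lemma~\ref{lem:Phi}.

For $m>k_0$ let $\theta_m=l+p^{-m}$. The only intervals of level at least $k_0$ with $\theta_m$ in their interior are the $J(k)$ with $k<m$. Theorem~\ref{thm:formula} therefore yields
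\begin{equation}\label{eq:f-g}
 f(\theta_m)-g(\theta_m)=\sum_{k\geq k_0}N_k\left(\frac{p^{-2k}p^{-2m}}{2\theta_m\bt_m}-\psi_{J(k)}(\theta_m)\right).
\end{equation}
Every term is non-negative, by \eqref{eq:psi-Phi} and Lemma~\ref{lem:Phi}(2). We keep only the term $k=m$, in which $\psi_{J(m)}(\theta_m)=0$. Using \eqref{eq:Nk} and $\theta_m\bt_m\leq 1$, we get
\begin{equation}\label{eq:lower}
 f(\theta_m)-g(\theta_m)\geq\frac{\Lambda^{m-k_0-1}p^{-4m}}{2}=\frac{(\theta_m-l)^{2+\gamma}}{2\Lambda^{k_0+1}}.
\end{equation}

Next, divide \eqref{eq:f-g} by $p^{-2m}$. For fixed $k$, the $k$-th term then tends to zero as $m\to\infty$, by Lemma~\ref{lem:Phi}(1). It is also bounded by a constant times $N_kp^{-2k}$, which is summable. By dominated convergence,
\begin{equation}\label{eq:upper}
 f(\theta_m)-g(\theta_m)=o\bigl((\theta_m-l)^2\bigr).
\end{equation}

Suppose now that a polynomial $Q$ as in the statement exists. Since $Q-g$ is of class $C^3$ on $J(k_0)$ and $\gamma<1$, there is a polynomial $Q_1$ of degree at most $2$ with
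\[f-g=Q_1+o\bigl((\theta-l)^{2+\gamma}\bigr).\]
Then \eqref{eq:upper} forces $Q_1=0$, and this contradicts \eqref{eq:lower}. \qed

\subsection{The proof of Corollary~\ref{cor:limit}} The constant in \eqref{eq:psi-bounds} does not depend on $p$. By Lemma~\ref{lem:growth}, on a compact interval $K$ we have
\[ |f-f_{\infty}|\leq 3C\sum_{k\geq 1}p^{-2k},\qquad|f'-f'_{\infty}|\leq 3C\sum_{k\geq 1}p^{-k},\]
which proves the convergence. For $\theta\leq 1$, formula \eqref{eq:G-explicit} gives
\[ \psi_{[0,2]}(\theta)=\frac{\theta\bt}{4}+\frac{\theta^2\bt}{4}+(\bt-\theta)\left(\frac{\theta^3}{6\bt}-\frac{\theta^5}{24\bt^3}\right)=\frac12-\frac76(1-\theta)^2+O\bigl((1-\theta)^3\bigr),\]
so $\psi_{[0,2]}''(1)=-7/3$. The one-sided second derivatives of $\psi_{[0,1]}$ and $\psi_{[1,2]}$ at $\theta=1$, taken from inside the intervals, are equal to $1$ by Lemma~\ref{lem:Phi}(1). Hence $f_{\infty}''(1)=-7/3-3=-16/3$. Finally, $E_k(1)=0$ for all $k$, so \eqref{eq:f''} gives
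\[ f''(1)=\eta_{[0,2]}(1)=-\frac73-A_{[0,2]}(1)=-\frac{25}{3}.\]
This completes the proof. \qed

\end{document}
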